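\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
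\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the local ETNC]
{A short proof of the local equivariant Tamagawa number conjecture
for Tate motives over fields unramified at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atsuta, Dainobu and Kataoka proved the local equivariant Tamagawa number
conjecture for $\Z_p(j)$ along the cyclotomic tower of an abelian extension of
number fields in which $p$ is unramified. We give a short proof of their theorem.
The trivial zeros are handled at all primes by one continuity argument in the
unramified direction. The Gauss sums away from $p$ are absorbed into one explicit
unit, which has coefficients in $\Z_p$ by Artin reciprocity.
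\end{abstract}

\maketitle

\section{Introduction}

The equivariant Tamagawa number conjecture (ETNC) of Burns--Flach \cite{BF01}
expresses leading terms of $L$-functions through determinants of Galois cohomology.
Its compatibility with the functional equation is a statement about local
cohomology and Gauss sums, called the local ETNC. For Tate motives, it was
established by Burns--Flach \cite{BF06} over the base field $\Q$, and
non-equivariantly by Burns--Sano \cite{BS} over base fields unramified at $p$.
Atsuta--Dainobu--Kataoka \cite{ADK} obtained the equivariant statement over such
base fields, and Atsuta \cite{At} has applied it to zeta elements.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{ADK}.

\subsection{Main result}

Let $p$ be an odd prime and $j\geq1$ an integer. Given an abelian extension $M/k$
of number fields and a suitable finite set $S$ of places, the local ETNC asks for
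a basis $z_{M,S}$, with prescribed value, of an invertible $\Z_p[\Gal(M/k)]$-module
$\Xi_{M,S}(j)$. It is recalled as Conjecture \ref{conj}.
Write $K_n=K(\mu_{p^n})$ for $0\le n\le\infty$.

\begin{thm}[{\cite[Theorem 1.1]{ADK}}]\label{thm:main}
Let $K/k$ be a finite abelian extension of number fields with $K/\Q$ unramified at $p$.
Conjecture \ref{conj} holds for every $j\geq1$ and every finite subextension $M/k$
of $K_\infty/k$. Moreover, if $S$ contains the places dividing $p\infty$ and those
ramified in $K/k$, then all the $z_{M,S}$ are images of a single
$\Z_p[[\Gal(K_\infty/k)]]$-basis
\[
Z\in\Xi_{K_\infty,S}(j)=\varprojlim_n\Xi_{K_n,S}(j).
\]
\end{thm}

As in \cite{ADK}, the basis $Z$ is a tensor product of local bases multiplied by a
unit. Three points make the argument short.
\begin{itemize}
\item
We work locally over a tower containing the unramified $\Z_p$-extension.
Then the interpolation formula at the \emph{exceptional} character
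($j=1$, $\chi$ locally trivial), where an Euler factor vanishes, follows from the
formula at the other characters (\S\ref{sec:exc}). This holds at every finite
prime, however the basis was constructed.
\item
Over such a tower the local bases are easy to find. At $p$, the Coleman map is an
isomorphism in codimension one (\S\ref{sec:p}). Away from $p$, the complex is the
cone of an endomorphism of a perfect complex (\S\ref{sec:l}).
\item
The correcting unit is an explicit product of Gauss sums divided by a resolvent.
Its coefficients are unramified over $\Z_p$, and it is fixed by Frobenius because
the global Artin symbol of $p$ is trivial (\S\ref{sec:proof}).
\end{itemize}

\subsection{Relation with previous works}

The closest work is \cite{ADK}, whose formulation and division into local pieces we keep.
Beyond class field theory and basic properties of local Galois cohomology, we quote
four results: Coleman's exact sequence, Perrin-Riou's interpolation formula, Hecke's
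functional equation, and the Davenport--Hasse relation over finite fields.
All four are also quoted in \cite{ADK}. We use no result proved in \cite{ADK} and no
known case of the local ETNC or of the local $\varepsilon$-conjecture.

Lemma \ref{lem:exc} replaces the two descent computations of
\cite[\S3.4.2, \S4.3.2]{ADK} and the algebra of \cite[\S A.2]{ADK} behind them.
The cone in \S\ref{sec:l} replaces the appeal to Greither--Kataoka--Kurihara \cite{GKK}.
Proposition \ref{prop:unit} replaces both the appeal to the theorem of Bley--Burns
\cite{BB} on tame epsilon constants and the auxiliary units of \cite[\S6.1]{ADK}.

Several of our ingredients come from elsewhere. The codimension two construction in
\S\ref{sec:p} is that of Venjakob \cite[\S2]{Ven}, which builds on unpublished work of
Kato; there the exceptional character has a descent computation of its own.
Bockstein maps are the usual tool for trivial zeros (see \cite[\S5]{Fl}), and
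Nickel \cite{Ni} has exploited the disappearance of the valuation in the unramified tower.
The use of inertia cohomology in \S\ref{sec:l} is standard. The elements $g_v$ of
\S\ref{sec:proof} are essentially the rank one $\varepsilon_0$-constants of
Deligne \cite{De} and Yasuda \cite{Ya}, and the idea of comparing the Galois actions on
Gauss sums and on resolvents is Fr\"ohlich's \cite{Fr}. Appendix \ref{sec:DH} is a
shortened form of Takeuchi's argument in \cite[Appendix B]{ADK}.

\subsection{Notation}\label{ss:notation}

We identify $\C$ with $\C_p$, and put $\ii=\sqrt{-1}$ and $\ee(x)=\exp(2\pi\ii x)$ for
$x\in\Q_l/\Z_l\subset\Q/\Z$. The letter $\chi$ always denotes a character of finite order.
Base change along $\chi$ from a (completed) group ring to $\C_p$ is written $N^\chi$ for
modules and perfect complexes, and $x^\chi$ for elements.
The involution $g\mapsto g^{-1}$ is $\#$, the idempotent of a finite subgroup $H$ is $e_H$,
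and the $p$-adic cyclotomic character is $\kappa$.

Put $r=[k:\Q]$. For each finite prime $v$ of $k$ we fix an embedding
$\overline k\to\overline{k_v}$, and call $w$ the resulting prime of any extension of $k$.
The residue field at $v$ has $q_v$ elements. The reciprocity map $\rec_v$ takes
uniformizers to arithmetic Frobenius elements. We write $\chi(v)$ for the value of $\chi$
at the arithmetic Frobenius, with $\chi(v)=\chi^{-1}(v)=0$ if $\chi$ is ramified at $v$.

Determinants are those of Knudsen--Mumford \cite{KM}. For an acyclic complex
$[C^0\xrightarrow{\partial}C^1]$, the trivialization of $\Det C^0\otimes\Det^{-1}C^1$ is
$x\otimes y^*\mapsto y^*((\wedge\partial)x)$. We identify $\Det^{-1}\RG$ with
$\Det(\RG[1])$, where the shift changes the sign of the differential; see Remark \ref{rem:sign}.

\section{Formulation of the local ETNC}

We recall the formulation of \cite[\S2]{ADK} and then restate it one character at a time.

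\subsection{The local complexes}

Let $F=k_v$ with $v$ finite, and let $E/F$ be a finite abelian extension.
Put $\ft(E)=E$ if $v\mid p$ and $\ft(E)=0$ otherwise. We have $H^0(E,\Q_p(j))=0$,
the Bloch--Kato logarithm $\log:H^1_f(E,\Q_p(j))\simeq\ft(E)$, and an exact sequence
\[
0\to H^1_f(E,\Q_p(j))\to H^1(E,\Q_p(j))\to H^2(E,\Q_p(j))\to0 .
\]
For $j\geq2$ the last term vanishes. For $j=1$ the last map is $\inv_E^{-1}\circ\ord_E$,
by Kummer theory, and $\log$ is the $p$-adic logarithm on units. This gives an
isomorphism over $\Q_p[\Gal(E/F)]$,
\[
\phi_E:\Det^{-1}\RG(E,\Q_p(j))\xrightarrow{\sim}\Det\ft(E),
\qquad (h\wedge\tilde b)\otimes b^*\mapsto\log h,
\]
where $h\in\Det H^1_f$ and $\tilde b$ lifts a basis $b$ of $\Det H^2$.

\subsection{The period map}

Let $M/k$ be finite abelian with group $\GG_M$. The module
$X_M(j)=\bigoplus_{\iota:M\hookrightarrow\C}\Z_p(j)$ has the basis $(e_\iota)_\iota$ given by
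$(\ee(p^{-n}))_n^{\otimes j}$, and $ge_\iota=e_{\iota\circ g^{-1}}$ for $g\in\GG_M$.
Let $c$ be the linear involution $e_\iota\mapsto e_{\bar\iota}$. Let $\Pi$ be the operator on
$\C\otimes X_M(j)$ that equals $2\,(2\pi\ii)^{-j}$ where $c=(-1)^j$ and
$\pi\ii\,(2\pi\ii)^{-j}$ where $c=-(-1)^j$. The period map is
\[
\alpha:\C\otimes_\Q M\xrightarrow{\sim}\C\otimes X_M(j),\qquad
\alpha(x)=\Pi\Big(\sum_\iota\iota(x)e_\iota\Big)\quad(x\in M).
\]
Separating real and imaginary parts gives the formula of \cite[\S2.2]{ADK}.

\subsection{The conjecture}

Let $S$ be a finite set of places of $k$ containing the archimedean places, the set $S_p$
of $p$-adic primes, and the primes ramified in $M$. Let $S_f$ be its set of finite primes. Put
\[
\Xi_{M,S}(j)=\Big(\bigotimes_{v\in S_f}\Det^{-1}_{\Z_p[\GG_M]}\RG(k_v\otimes_kM,\Z_p(j))\Big)
\otimes\Det^{-1}_{\Z_p[\GG_M]}X_M(j).
\]
The maps $\phi_{M_w}$, induced to $\GG_M$, send the first factor into
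$\Det(\Q_p\otimes_\Q M)$. Applying $\wedge\alpha$ and then evaluating, we get
$\vartheta_{M,S}:\C_p\otimes\Xi_{M,S}(j)\simeq\C_p[\GG_M]$.

Let $L_S^*(\chi,m)$ be the leading coefficient at $s=m$ of
$L_S(\chi,s)=\prod_{v\notin S}(1-\chi(v)q_v^{-s})^{-1}$. Define $\Theta^*_S(m)\in\C[\GG_M]$ by
$\chi(\Theta^*_S(m))=L^*_S(\chi,m)$. We drop the subscript when no Euler factor is removed.
With $I_v\subset D_v\subset\GG_M$ the inertia and decomposition groups and $\sigma_v$ an
arithmetic Frobenius, put
\[
\delta_v=1-e_{I_v}\sigma_v+\frac{e_{D_v}}{[D_v:I_v]},\qquad \delta_\one=1-2e_{\GG_M}.
\]

\begin{conj}[local ETNC]\label{conj}
The module $\Xi_{M,S}(j)$ has a $\Z_p[\GG_M]$-basis $z_{M,S}$, necessarily unique, with
\[
\vartheta_{M,S}(z_{M,S})=\frac{(-1)^{r(j-1)}}{\Theta_S^*(j)}\times
\begin{cases}
\Theta^*_S(1-j)^\#&\text{if }j\geq2,\\
\delta_\one\big(\prod_{v\in S_f}\delta_v^\#\big)\Theta^*(0)^\#&\text{if }j=1.
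\end{cases}
\]
\end{conj}

\begin{rem}\label{rem:sign}
For $j=1$ the statement depends on one sign convention. We use the usual invariant map and
the shifted complex. As shown in \S\ref{sec:exc}, this makes $\inv^{-1}\circ\ord$ the
Bockstein map for $1-\sigma_v^{-1}$, which is the normalization used in \cite[\S4.3.2]{ADK}.
Equivalently, one may keep the unshifted differential and take the opposite invariant map,
as in \cite[\S2.1]{Ven}. Changing only one of these two choices would reverse the sign of
the last term of $\delta_v$.
\end{rem}

\subsection{Iwasawa theoretic objects}\label{ss:Iw}

From now on $K/k$ and $S$ are as in Theorem \ref{thm:main}. Put $G=\Gal(K/k)$ and
$\Gamma=\Gal(K_\infty/K)$, so that $\kappa:\Gamma\simeq\Z_p^\times$ and
$\GG:=\Gal(K_\infty/k)=G\times\Gamma$. Put $\Lambda=\Z_p[[\GG]]$, and fix a basis
$\xi=(\zeta_{p^n})_n$ of $\varprojlim_n\mu_{p^n}(K_\infty)$.

For an abelian $p$-adic Lie extension $\cF$ of $F=k_v$, put
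\[
\Omega_\cF=\Z_p[[\Gal(\cF/F)]],\qquad C_\cF=\RG(F,\Omega_\cF^\#(j))[1],
\]
where $g\in\Gal(\overline F/F)$ acts on the free rank one module $\Omega_\cF^\#(j)$ as
$\kappa(g)^jg^{-1}$. The complex $C_\cF$ is perfect and its formation commutes with base change
\cite[Proposition 1.6.5]{FK}. By Shapiro's lemma,
$H^i(C_\cF)=\varprojlim_EH^{i+1}(E,\Z_p(j))$, the limit being over finite subextensions
under corestriction. If $\cF\supset K_w(\mu_{p^\infty})$, then the factor of
$\Xi_{K_\infty,S}(j)$ at $v$ is $\Lambda\otimes_{\Omega_\cF}\Det C_\cF$.

Let $\chi$ be a character of $\Gal(E/F)$. Corestriction and trace identify the complex
$C(\chi)=C_E^\chi$ and the space $\ft(\chi)=\ft(E)^\chi$ for different $E$, compatibly with $\log$.
Define
\[
\theta_{v,\chi}:\Det C(\chi)\xrightarrow{\sim}\Det\ft(\chi)
\]
to be $\phi_E^\chi$ for the smallest possible $E$. Call $\chi$ \emph{exceptional} if $j=1$ and
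$\chi=\one$; this is the only case in which $H^1(C(\chi))\neq0$. For arbitrary $E$, of residue
degree $f_{E/F}$, we have
\begin{equation}\label{eq:level}
\phi_E^\chi=\begin{cases}
f_{E/F}^{-1}\,\theta_{v,\chi}&\text{if $\chi$ is exceptional},\\
\theta_{v,\chi}&\text{otherwise},
\end{cases}
\end{equation}
since corestriction preserves $\inv$ and $\ord_F\circ\NN_{E/F}=f_{E/F}\ord_E$. Put
\[
\cE_v(\chi)=\frac{1-\chi^{-1}(v)q_v^{j-1}}{1-\chi(v)q_v^{-j}},
\quad\text{with the numerator replaced by $1$ if $\chi$ is exceptional.}
\]

For a character $\chi$ of $\GG$ factoring through $\GG_M$, define
$\theta_\chi:\Xi_{K_\infty,S}(j)\to\C_p$ in the same way as $\chi\circ\vartheta_{M,S}$, but with
$\theta_{v,\chi}$ in place of $\phi_{M_w}^\chi$. It does not depend on $M$, because $\alpha$
turns traces into restriction of embeddings. Put $s_\chi=-1$ if $j=1$ and $\chi=\one$, and
$s_\chi=1$ otherwise.

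\begin{lem}\label{lem:red}
To prove Theorem \ref{thm:main}, it suffices to find, for all $K/k$ and $S$ as there,
a $\Lambda$-basis $Z$ of $\Xi_{K_\infty,S}(j)$ such that every character $\chi$ of $\GG$ satisfies
\begin{equation}\label{eq:goal}
\theta_\chi(Z)=(-1)^{r(j-1)}\,s_\chi\frac{L^*(\chi^{-1},1-j)}{L^*(\chi,j)}\prod_{v\in S_f}\cE_v(\chi).
\end{equation}
\end{lem}

\begin{proof}
The image $z$ of $Z$ in $\Xi_{M,S}(j)$ is a basis. By \eqref{eq:level}, $\chi(\vartheta_{M,S}(z))$
is $\theta_\chi(Z)$ times $[D_v:I_v]^{-1}$ for each $v\in S_f$ at which $\chi$ is exceptional.
For $j=1$, the value $\chi(\delta_v^\#)$ is $[D_v:I_v]^{-1}$ at these primes and
$1-\chi^{-1}(v)$ at the others. Hence $z=z_{M,S}$.

Conjecture \ref{conj} also allows sets $S$ that omit primes ramified in $K$ but not in $M$.
For these, replace $K$ by the subfield $K'\supset k$ with $K'(\mu_{p^\infty})=M(\mu_{p^\infty})$.
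\end{proof}

\section{The exceptional character}\label{sec:exc}

In this section and the next two, we fix $v\in S_f$ and write $F=k_v$ and $q=q_v$.
Let $F'$ be the unramified $\Z_p$-extension of $F$, and $\sigma$ the arithmetic Frobenius over $F$.

Suppose that $v\mid p$. Put $d=d_v=[F:\Q_p]$, and let $\varphi$ be the arithmetic Frobenius
over $\Q_p$, so that $\varphi^d=\sigma$. For $\cL/F$ unramified, put $Y_\cL=\varprojlim_L\OO_L$,
the limit under traces over the finite subextensions. By the normal integral basis theorem
and compactness, $Y_\cL$ is free over $\Z_p[[\Gal(\cL/\Q_p)]]$ on a compatible system $x$ of
normal basis generators. Thus the $x_i=\varphi^{i}x$, for $1\le i\le d$, form an
$\Omega_\cL$-basis, in which one reads off
\begin{equation}\label{eq:det}
\det(\varphi)=(-1)^{d-1}\sigma,\qquad
\det(1-a\varphi^{\pm1})=1-a^d\sigma^{\pm1}\quad(a\in\Q_p).
\end{equation}
If $v\nmid p$, put $Y_\cL=0$.

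In both cases let $R=\Omega_{F'}[1/p,\,1/(q-\sigma)]$ and $Y=R\otimes_{\Omega_{F'}}Y_{F'}$.
The ring $R$ is a principal ideal domain. Every character $\chi$ of $\Gal(F'/F)$ extends
to $R$, and $Y^\chi=\ft(\chi)$.

\begin{lem}\label{lem:exc}
Let $j=1$, $z\in\Det C_{F'}$ and $y\in\Det_RY$. If
$\theta_{v,\chi}(z)=(1-\chi(\sigma)^{-1})\,y^\chi$ for all non-trivial characters $\chi$ of
$\Gal(F'/F)$, then $\theta_{v,\one}(z)=y^\one$.
\end{lem}

\begin{proof}
Put $\omega=1-\sigma^{-1}$ and $C=R\otimes C_{F'}$. The invariant maps give $H^1(C)=R/\omega$.
Each norm map in the tower multiplies valuations by $p$, so $H^0(C_{F'})$ is the limit of
the $p$-completed unit groups of the layers $E$. For $v\mid p$ the logarithm identifies
these groups with $p\OO_E$, and for $v\nmid p$ they are killed by $q-\sigma$. In either case
$\log:H^0(C)\simeq Y$. Over a principal ideal domain a complex is quasi-isomorphic to its
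cohomology, so
\[
C\simeq H^0(C)\oplus[Rb_0\to Rb_1],\qquad b_0\mapsto\omega b_1 .
\]
Write $z=(h\wedge b_0)\otimes b_1^*$ with $h\in\Det H^0(C)$. For $\chi\neq\one$ we get
$\theta_{v,\chi}(z)=\chi(\omega)(\log h)^\chi$. A non-zero element of $R$ has finitely many
zeros, by Weierstrass preparation, so $\log h=y$.

At $\chi=\one$, the summand $H^0(C)^\one$ of $H^0(C(\one))$ is the span of the units, that is,
$H^1_f$. Therefore
\[
\theta_{v,\one}(z)=\frac{\ord(b_0^\one)}{\inv(b_1^\one)}\,y^\one .
\]
Here $b_1^\one=\beta(b_0^\one)$, where $\beta:H^0(C/\omega)\to H^1(C/\omega)$ is the Bockstein
map: lift to $C/\omega^2$, apply the differential, and divide by $\omega$.
It remains to see that $\inv\circ\beta=\ord$.

Let $\nu:\Gal(\overline F/F)\to\Z_p$ be the unramified homomorphism with $\nu(\sigma)=1$.
Then $g^{-1}\equiv1-\nu(g)\omega\pmod{\omega^2}$ in $R$. So a $1$-cocycle $a$ with values in
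$\Q_p(1)$, viewed as a cochain with values in $(R/\omega^2)^\#(1)$, has coboundary
$-\omega\,(\nu\cup a)$. The shift changes this sign, so $\beta(a)=\nu\cup a$.
Finally, $\inv(\nu\cup a)=\ord(a)$ for the Kummer class of any $a\in F^\times$.
Indeed, let $\tilde\nu$ be an integer lift of $\nu$ modulo $N=p^m$. The cocycle
$a^{(\partial\tilde\nu)/N}$ has invariant $\ord(a)/N$ by the definition of $\inv$, and it
differs from $\nu\cup a$ by the coboundary of $g\mapsto g(a^{1/N})^{\tilde\nu(g)}$.
\end{proof}

\section{Local bases at $p$-adic primes}\label{sec:p}

\subsection{The statement}

Let $v\mid p$, $\cL=K_wF'$ and $\cF=\cL(\mu_{p^\infty})$. Then
$\Gal(\cF/F)=\Gal(\cL/F)\times\Gamma$. We regard $\sigma$ as an element of the first factor,
so that $\sigma=\rec_v(p)$. Let $x_1,\dots,x_d$ be the basis of $Y_\cL$ from \S\ref{sec:exc},
and put $c_j=(-1)^{j-1}(j-1)!$.

\begin{prop}\label{prop:p}
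There is a basis $z_v$ of $\Det C_\cF$ such that, for every character $\chi$ of $\Gal(\cF/F)$
of conductor $p^n$ with $n\geq0$,
\[
\theta_{v,\chi}(z_v)=c_j^d\,\cE_v(\chi)\,\big((-1)^{d-1}q^{j-1}\chi(\sigma)^{-1}\big)^n
\bigwedge_{i=1}^d(x_i\zeta_{p^n})^\chi .
\]
Here $x_i\zeta_{p^n}$ is taken in $L_n=L(\mu_{p^n})$, for a sufficiently large finite
subextension $L$ of $\cL/F$.
\end{prop}

\subsection{The results of Coleman and Perrin-Riou}

Let $L/\Q_p$ be finite and unramified, and let $U_L$ be the norm limit of the principal
units of the fields $L_n$. Each $u=(u_n)\in U_L$ has a unique Coleman series
$f_u\in\OO_L[[T]]^\times$ with $f_u^{\varphi^{-n}}(\zeta_{p^n}-1)=u_n$ for $n\ge1$.
Define $\Col_L(u)\in\OO_L[[\Gamma]]$ by
\[
\log f_u(T)-p^{-1}\log f_u^\varphi((1+T)^p-1)=\Col_L(u)\cdot(1+T),
\]
where $\gamma\cdot(1+T)=(1+T)^{\kappa(\gamma)}$. Let $\Col^j_L(u\otimes\xi^{\otimes(j-1)})$ be
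the image of $\Col_L(u)$ under $\gamma\mapsto\kappa(\gamma)^{1-j}\gamma$.

\begin{thm}[{Coleman \cite{Co79,Co83}; see \cite[\S2]{Ven}}]\label{thm:Col}
There is an exact sequence of Galois modules
\[
0\to\Z_p(j)\to U_L(j-1)\xrightarrow{\Col_L^j}\OO_L[[\Gamma]]\to\Z_p(j)\to0 .
\]
For $L'/L$ finite and unramified, multiplication by $[L':L]$, the norm, the trace and the
identity define a morphism from the sequence for $L'$ to that for $L$.
\end{thm}

\begin{thm}[{Perrin-Riou \cite[Th\'eor\`eme, p.~82]{PR}, with \cite[Lemme 2.2.2]{BN}}]\label{thm:PR}
For $n\geq1$, the composite $U_L(j-1)\to H^1_f(L_n,\Q_p(j))\xrightarrow{\log}L_n$ equals
$c_j\lambda_n\circ\Col^j_L$, where $\lambda_n:\OO_L[[\Gamma]]\to L_n$ is the
$\Z_p[[\Gamma]]$-linear map with
\[
\lambda_n(x)=p^{-n}\Big((1-p^{-j}\varphi)^{-1}x+\sum_{m=1}^np^{jm}\varphi^{-m}(x)\,\zeta_{p^m}\Big)
\qquad(x\in\OO_L).
\]
\end{thm}

Taking the trace from $L_1$ to $L$ gives the same assertion for $n=0$, with
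\[
\lambda_0(x)=(1-p^{j-1}\varphi^{-1})(1-p^{-j}\varphi)^{-1}x .
\]

\subsection{The proof of Proposition \ref{prop:p}}

The group $\Gal(\cF/F)$ is the product of $\Z_p^2$ and a finite group of order prime to $p$.
Hence $\Omega=\Omega_\cF$ is a product of regular local rings of dimension three.
The module $P=\varprojlim_L\OO_L[[\Gamma]]$ is $\Omega$-free on $x_1,\dots,x_d$.
Since $\cF\supset F'$, valuations again vanish in the limit, and
$H^0(C_\cF)=\varprojlim_LU_L(j-1)$. Theorem \ref{thm:Col} and the invariant maps give
\[
0\to H^0(C_\cF)\to P\to\Z_p(j)\to0,\qquad H^1(C_\cF)=\Z_p(j-1),
\]
and there is no other cohomology. Thus $C_\cF\simeq P$ on the complement $V\subset\Spec\Omega$
of the support of $\Z_p(j)\oplus\Z_p(j-1)$. This support has codimension two and $\Omega$ is
normal, so the isomorphism $\Det C_\cF\simeq\Det P$ extends from $V$ to $\Spec\Omega$.
Let $z_v$ correspond to $x_1\wedge\dots\wedge x_d$.

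If $\chi$ is not exceptional, then $\chi\neq\kappa^j,\kappa^{j-1}$, so the prime
$\fp=\ker(\chi:\Omega\to\C_p)$ lies in $V$. The Coleman map therefore identifies $C(\chi)$ with
$P^\chi$, and Theorem \ref{thm:PR} gives
\[
\theta_{v,\chi}(z_v)=c_j^d\bigwedge_i\lambda_n(x_i)^\chi .
\]
For $n\geq1$, elements of $L_{n-1}$ vanish in $L_n^\chi$, so
$\lambda_n(x)^\chi=p^{n(j-1)}(\varphi^{-n}(x)\zeta_{p^n})^\chi$; also $\cE_v(\chi)=1$.
For $n=0$ we use the formula for $\lambda_0$. In both cases \eqref{eq:det} gives the asserted value.

For the exceptional character, apply Lemma \ref{lem:exc} to the image of $z_v$ in
$\Det C_{F'}$, with $y=(1-q^{-1}\sigma)^{-1}x_1\wedge\dots\wedge x_d$. \qed

\section{Local bases at non-$p$-adic primes}\label{sec:l}

Let $v\nmid p$ and $\cF=K_w(\mu_{p^\infty})$; this field contains $F'$.
Put $\rho_v(\chi)=-\chi(v)q^{1-j}$ if $\chi$ is unramified at $v$, and $\rho_v(\chi)=1$ otherwise.

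\begin{prop}\label{prop:l}
There is a basis $z_v$ of $\Det C_\cF$ with $\theta_{v,\chi}(z_v)=\rho_v(\chi)\cE_v(\chi)$ for
every character $\chi$ of $\Gal(\cF/F)$.
\end{prop}

\begin{proof}
Put $T=\Omega_\cF^\#(j)$. The inertia group $I\subset\Gal(\overline F/F)$ has a normal subgroup
$I'$ of pro-order prime to $p$ with $I/I'\simeq\Z_p$. Let $t$ generate this quotient.
Then $T^{I'}$ is a direct summand of $T$, and $\RG(I,T)$ is represented, compatibly with base
change, by the complex of projective modules $N=[T^{I'}\xrightarrow{t-1}T^{I'}]$ in degrees $0,1$.
By Hochschild--Serre, $C_\cF\simeq\Cone(1-\Phi)$, where $\Phi:N\to N$ is a chain map representing
the geometric Frobenius. This cone has the same terms as the acyclic complex
$\Cone(\mathrm{id}_N)$. Let $z_v$ be the canonical basis of
$\Det\Cone(\mathrm{id}_N)=\Det\Cone(1-\Phi)$.

If $\chi$ is ramified, then $N^\chi$ is acyclic. The trivialization of the cone of any
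endomorphism of $N^\chi$ is then the product of those of $N^\chi$ and $N^\chi[1]$, and does not
depend on the endomorphism. So $\theta_{v,\chi}(z_v)=1$.

If $\chi$ is unramified, then $N^\chi$ has zero differential, and its terms are
$H^0(I,T^\chi)=T^\chi$ and $H^1(I,T^\chi)=T^\chi(-1)$. So $C(\chi)$ is the direct sum of
multiplication by $1-\chi(v)q^{-j}$ in degrees $-1,0$ and multiplication by $1-\chi(v)q^{1-j}$ in
degrees $0,1$. Unless $\chi$ is exceptional, it follows that
\[
\theta_{v,\chi}(z_v)=\frac{1-\chi(v)q^{1-j}}{1-\chi(v)q^{-j}}=\rho_v(\chi)\cE_v(\chi).
\]
For the exceptional character, apply Lemma \ref{lem:exc} with $y=-\sigma(1-q^{-1}\sigma)^{-1}$.
\end{proof}

\section{Archimedean considerations}\label{sec:arch}

\subsection{The Gauss sums}

Let $\chi$ be a character of $\GG$, and $v$ a finite prime of $k$ above $l$.
Let $\OO_v$ be the valuation ring of $k_v$, $\varpi$ a uniformizer, $\varpi^{m_v}\OO_v$ the
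different of $k_v/\Q_l$, and $\psi_v=\ee\circ\Tr_{k_v/\Q_l}$. Put
\[
J_{v,a}=\varpi^{-a-m_v}\OO_v^\times/(1+\varpi^a\OO_v)\quad(a\geq1),\qquad J_{v,0}=\{\varpi^{-m_v}\}.
\]
With $a=a_v(\chi)$ the exponent of $v$ in the conductor of $\chi$, define
\[
\tau_v(\chi)=\sum_{y\in J_{v,a}}\chi(\rec_v y)\,\psi_v(y),\qquad
\varepsilon_v(\chi)=q_v^{a(j-1)}\tau_v(\chi).
\]
These equal $1$ for almost all $v$, and $\tau_v(\chi)\tau_v(\chi^{-1})=\pm q_v^a$
\cite[Chapter I, \S5]{Fr}.

Let $\eta$ be the character of $\Z_p^\times$ with $\eta\circ\kappa=\chi^{-1}$ on $\Gamma$, and $p^n$
its conductor. Put $\tau(\eta)=\sum_{x\in(\Z/p^n)^\times}\eta(x)\ee(x/p^n)$, which is $1$ if $n=0$.
For $v\mid p$ and $x\in\OO_v^\times$ we have $\chi(\rec_vx)=\eta(\NN_{k_v/\Q_p}x)$. Hence
$a_v(\chi)=n$, and the Davenport--Hasse relation (Proposition \ref{prop:DH}) gives
\begin{equation}\label{eq:DH}
\varepsilon_v(\chi)=\big((-1)^{d_v-1}q_v^{j-1}\chi(\rec_vp)^{-1}\big)^n\,\tau(\eta)^{d_v}
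\qquad(v\mid p).
\end{equation}

\subsection{The functional equation}

Let $D_k$ be the discriminant of $k$ and $r_\C$ the number of complex places. Then
$\sqrt{D_k}:=\ii^{r_\C}|D_k|^{1/2}$ is a square root of $D_k$.
Let $\Pi_\chi$ be the determinant of $\Pi$ on $X_M(j)^\chi$, where $\chi$ factors through $\GG_M$.

\begin{prop}\label{prop:FE}
We have
\[
s_\chi\frac{L^*(\chi^{-1},1-j)}{L^*(\chi,j)}
=((j-1)!)^r\,\Pi_\chi\,|D_k|^{j-1}\sqrt{D_k}\prod_{v\nmid\infty}\varepsilon_v(\chi).
\]
\end{prop}

\begin{proof}
Let $r^\pm$ be the multiplicity of $\pm1$ as an eigenvalue of $c$ on $X_M(j)^\chi$.
A real place contributes the sign of $\chi$ there, and a complex place contributes both signs.
Put $\varGamma_\R(s)=\pi^{-s/2}\varGamma(s/2)$ and
$\widehat L(\chi,s)=\varGamma_\R(s)^{r^+}\varGamma_\R(s+1)^{r^-}L(\chi,s)$.
Hecke's functional equation \cite[Chapter I, \S5]{Fr} reads
\[
\widehat L(\chi^{-1},1-s)=\ii^{-r^-}A(s)\,\widehat L(\chi,s),\qquad
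A(s)=|D_k|^{s-1}\sqrt{D_k}\prod_{v\nmid\infty}q_v^{a_v(\chi)(s-1)}\tau_v(\chi).
\]
With $(2\pi\ii)^s=(2\pi)^se^{\pi\ii s/2}$, the reflection and duplication formulas give
\[
\frac{\varGamma_\R(s)}{\varGamma_\R(1-s)}=\frac{\varGamma(s)}{(2\pi\ii)^s}(1+e^{\pi\ii s}),\qquad
\frac{\varGamma_\R(s+1)}{\ii\,\varGamma_\R(2-s)}=\frac{\varGamma(s)}{(2\pi\ii)^s}(1-e^{\pi\ii s}).
\]
Consequently
\[
\frac{L(\chi^{-1},1-s)}{L(\chi,s)}=A(s)\,\varGamma(s)^r
\det\big((2\pi\ii)^{-s}(1+e^{\pi\ii s}c)\mid X_M(j)^\chi\big).
\]
Put $s=j-t$ and compare leading coefficients at $t=0$. The operator $1+e^{\pi\ii s}c$ has
leading term $2$ where $c=(-1)^j$ and $\pi\ii t$ where $c=-(-1)^j$, so the determinant
contributes $\Pi_\chi$. The function $L(\chi,j-t)$ contributes $s_\chi L^*(\chi,j)$, since it has
a simple pole if $s_\chi=-1$ and is finite and non-zero otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

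\subsection{The auxiliary unit}

Extend the $r$ embeddings of $k$ to embeddings $\iota_1,\dots,\iota_r:K_\infty\to\C$ with
$\iota_m(\zeta_{p^n})=\ee(p^{-n})$ for all $n$. For each $v\mid p$, project the basis used in
\S\ref{sec:p} to $\OO_{K_w}$. Together these elements form a $\Z_p[G]$-basis $x_1,\dots,x_r$ of
$\Z_p\otimes\OO_K$. Define the resolvent
\[
B=\det\Big(\sum_{g\in G}\iota_m(gx_i)\,g^{-1}\Big)_{m,i}\in\C_p[G].
\]
It is the determinant of $x\mapsto\sum_\iota\iota(x)e_\iota$ in the bases $(x_i)$ and $(e_{\iota_m})$.

\begin{prop}\label{prop:unit}
There is a unit $u\in\Lambda^\times$ such that, for every character $\chi$ of $\GG$,
\[
\chi(u)\,\chi(B)\prod_{v\in S_f\setminus S_p}\rho_v(\chi)
=|D_k|^{j-1}\sqrt{D_k}\prod_{v\nmid p\infty}\varepsilon_v(\chi).
\]
\end{prop}

\begin{proof}
Let $W\subset\C_p$ be the valuation ring of a sufficiently large finite unramified extension
of $\Q_p$. The Frobenius $\varphi$ acts on $\Lambda_W=W\otimes_{\Z_p}\Lambda$ through $W$, with
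fixed ring $\Lambda$. We construct $u$ in $\Lambda_W^\times$ and check that $\varphi$ fixes it.

\emph{Gauss sums.} Let $v\in S_f\setminus S_p$. For $a\geq1$, the subgroup
$\rec_v(1+\varpi^a\OO_v)$ of $\GG$ is finite of order prime to $p$, so its idempotent $e_a$ lies
in $\Lambda$. Put $e_0=0$ and define the finite sum
\[
g_v=\sum_{a\geq1}(e_a-e_{a-1})\,q_v^{a(j-1)}\sum_{y\in J_{v,a}}\psi_v(y)\rec_v(y)\in\Lambda_W .
\]
A character $\chi$ kills every term except that with $a=\max(1,a_v(\chi))$. Since
$\sum_{y\in J_{v,1}}\psi_v(y)=-1$, we obtain $\chi(g_v)=\varepsilon_v(\chi)/\rho_v(\chi)$, whether or
not $\chi$ is ramified at $v$. These values are $p$-adic units. Every maximal ideal of
$\Lambda_W$ is the kernel of the reduction of a character, so $g_v\in\Lambda_W^\times$.
For finite $v\notin S$ put $g_v=\rec_v(\varpi^{-m_v})$, so that $\chi(g_v)=\varepsilon_v(\chi)$.

For $v\nmid p$ the values of $\psi_v$ are roots of unity of order prime to $p$, so
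$\varphi(\psi_v(y))=\psi_v(py)$. Substituting $y/p$ for $y$ gives
\begin{equation}\label{eq:frob1}
\varphi(g_v)=\rec_v(p)^{-1}g_v .
\end{equation}
This also holds for $v\notin S$, where $\rec_v(p)=1$.

\emph{The resolvent.} As $\Z_p\otimes\OO_K$ is \'etale over $\Z_p$, the embeddings give an
isomorphism $W\otimes\OO_K\simeq\bigoplus_\iota W$. Hence $B\in W[G]^\times$. Each embedding
commutes with $\varphi$, so \eqref{eq:det} gives
\[
\varphi(B)=B\prod_{v\mid p}(-1)^{d_v-1}\rec_v(p).
\]
The augmentation of $B$ is $\det(\iota_m(\Tr_{K/k}x_i))$. It lies in $\sqrt{D_k}\,\Z_p^\times$,
because the $\Tr_{K/k}x_i$ form a basis of $\Z_p\otimes\OO_k$. Applying the augmentation to the
last formula shows that $\varphi$ multiplies $\sqrt{D_k}$ by $\prod_{v\mid p}(-1)^{d_v-1}$. Therefore
\begin{equation}\label{eq:frob2}
\varphi\big(\sqrt{D_k}\,B^{-1}\big)=\sqrt{D_k}\,B^{-1}\prod_{v\mid p}\rec_v(p)^{-1}.
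\end{equation}

The element
\[
u=|D_k|^{j-1}\sqrt{D_k}\,B^{-1}\prod_{v\nmid p\infty}g_v\in\Lambda_W^\times
\]
has the required values. By \eqref{eq:frob1} and \eqref{eq:frob2},
$\varphi(u)/u=\prod_{v\nmid\infty}\rec_v(p)^{-1}$. This equals $1$ by Artin reciprocity, since $p$
is totally positive. Thus $u$ and $u^{-1}$ lie in $\Lambda$.
\end{proof}

\subsection{The construction of the basis}

The bases of Propositions \ref{prop:p} and \ref{prop:l} give a $\Lambda$-basis
\[
Z_0=\Big(\bigotimes_{v\in S_f}z_v\Big)\otimes(e_{\iota_1}\wedge\dots\wedge e_{\iota_r})^*
\]
of $\Xi_{K_\infty,S}(j)$, where $S_p$ is ordered as in the list $x_1,\dots,x_r$.
We claim that $Z=uZ_0$ satisfies \eqref{eq:goal}.

Let $\chi$ be a character of $\GG$, with $\eta$ and $n$ as in \S\ref{sec:arch}. We compute at the
level $M=K_n$, whose group is $G\times(\Z/p^n)^\times$. For $x\in\Z_p\otimes\OO_K$ we have
\[
\sum_{g\in\GG_M}\iota_m\big(g(x\zeta_{p^n})\big)\chi(g)^{-1}
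=\tau(\eta)\sum_{g\in G}\iota_m(gx)\chi(g)^{-1}.
\]
So $\wedge\alpha$ sends $\bigwedge_i(x_i\zeta_{p^n})^\chi$ to
$\Pi_\chi\,\chi(B)\,\tau(\eta)^r\bigwedge_me_{\iota_m}^\chi$.
Since $r=\sum_{v\mid p}d_v$, Propositions \ref{prop:p} and \ref{prop:l} and formula \eqref{eq:DH} give
\[
\theta_\chi(Z_0)=c_j^r\,\Pi_\chi\,\chi(B)\prod_{v\mid p}\varepsilon_v(\chi)
\prod_{v\in S_f\setminus S_p}\rho_v(\chi)\prod_{v\in S_f}\cE_v(\chi).
\]
By Proposition \ref{prop:unit},
\[
\theta_\chi(Z)=(-1)^{r(j-1)}((j-1)!)^r\,\Pi_\chi\,|D_k|^{j-1}\sqrt{D_k}
\prod_{v\nmid\infty}\varepsilon_v(\chi)\prod_{v\in S_f}\cE_v(\chi).
\]
By Proposition \ref{prop:FE}, this is \eqref{eq:goal}.
Theorem \ref{thm:main} now follows from Lemma \ref{lem:red}. \qed

\appendix

\section{The Davenport--Hasse relation modulo $p^n$}\label{sec:DH}

The relation used in \eqref{eq:DH} is a case of the inductivity of local constants \cite{De}.
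We deduce it directly from the classical one.

\begin{prop}\label{prop:DH}
Let $\OO$ be the valuation ring of the unramified extension of $\Q_p$ of degree $d$, with norm
$\NN$ and trace $\Tr$ to $\Z_p$. If $\eta$ is a character of $\Z_p^\times$ of conductor $p^n$ with
$n\geq1$, then
\[
\sum_{x\in(\OO/p^n)^\times}\eta(\NN x)\,\ee(\Tr(x)/p^n)=(-1)^{n(d-1)}\tau(\eta)^d .
\]
\end{prop}

\begin{proof}
The case $n=1$ is the classical relation \cite[Chapter 11]{IR}. Let $n\geq2$, and put
$m=\lfloor n/2\rfloor$ and $\Psi(x)=\ee(\Tr(x)/p^n)$. Since $3m\geq n$, the map
$1+y\mapsto y-y^2/2$ is an isomorphism $(1+p^m\OO)/(1+p^n\OO)\simeq p^m\OO/p^n\OO$.
It is Galois equivariant, so it carries norms to traces. Choose $b\in\Z_p$ with
$\eta(1+y)=\ee(-b(y-y^2/2)/p^n)$ for $y\in p^m\Z_p$. Then $b$ is a unit, as $\eta$ has conductor
$p^n$, and
\[
\eta(\NN(1+y))=\Psi(-b(y-y^2/2))\qquad(y\in p^m\OO).
\]
For $y\in p^{n-m}\OO$, replacing $x$ by $x(1+y)$ multiplies the summand by $\Psi((x-b)y)$.
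Summing over such $y$ cancels the terms with $x\not\equiv b\pmod{p^m}$. Writing the remaining
$x$ as $b(1+y)$, we find that the sum equals
\[
\big(\eta(b)\,\ee(b/p^n)\big)^d\sum_{y\in p^m\OO/p^n\OO}\Psi(by^2/2).
\]
Diagonalize the trace form as $\Tr(y^2)=\sum_ia_iy_i^2$ with $a_i\in\Z_p^\times$. The last sum
becomes $\prod_iQ(a_i)$, where $Q(a)=\sum_{y\in p^m\Z_p/p^n\Z_p}\ee(aby^2/(2p^n))$.
Now $Q(a)$ is $p^m$ for even $n$, and $p^m$ times a quadratic Gauss sum modulo $p$ for odd $n$.
Thus $Q(a)=(\frac ap)^nQ(1)$. The discriminant $\prod_ia_i$ is a square exactly when Frobenius,
a $d$-cycle on the embeddings, is an even permutation. So
$\prod_iQ(a_i)=(-1)^{n(d-1)}Q(1)^d$. Comparing with the case $d=1$ finishes the proof.
\end{proof}

\end{document}
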